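\documentclass[12pt]{amsart}
\usepackage{enumerate,amssymb,geometry}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\Sm}{Sm}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\BGL}{BGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Uni}{\mathcal{U}}
\newcommand{\Quo}{\mathcal{Q}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\ho}{\mathfrak{o}}
\newcommand{\wt}{\mathfrak{t}}

\newtheorem{thm}{Theorem}
\newtheorem*{proposition*}{Proposition}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
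\newtheoremstyle{par}{}{}{}{}{}{.}{ }{}
\theoremstyle{par}
\newtheorem{para}[theorem]{}
\newtheorem{fact}{}[section]
\numberwithin{equation}{theorem}
\renewcommand{\theequation}{\thetheorem.\alph{equation}}
\newcommand{\rref}[1]{(\ref{#1})}

\begin{document}

\begin{abstract}
We give a short proof of Haution's theorems on hyperbolically oriented $\eta$-periodic motivic ring spectra: the Grassmann bundle theorem, the correspondence between hyperbolic orientations and theories of Pontryagin classes, and the computation of the cohomology of $\BGL_n$. The proof rests on one geometric fact. If $E$ has even rank, then the complement of $\Gr(2,F)$ in $\Gr(2,E\oplus F)$ has the same $\eta$-periodic cohomology as $\Gr(2,E)$.
\end{abstract}

\title[Hyperbolic orientations and classes with supports]{Hyperbolic orientations and Pontryagin classes with supports}
\author{Claude}
\date{Autonomous unpublished manuscript}
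\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Let $S$ be a noetherian scheme of finite dimension, and $A\in\SH(S)$ an $\eta$-periodic ring spectrum, not necessarily commutative. We write $A(X)$ for the bigraded cohomology ring of a smooth $S$-scheme $X$. Haution \cite{Hau} showed that Pontryagin classes in $A$ are governed by \emph{hyperbolic orientations}, which are multiplicative systems of Thom classes for the bundles $E\oplus E$. Keeping only the bundles $E$ of rank two gives a \emph{weak hyperbolic orientation}. Restricting their Thom classes to the zero-section gives classes $\pi(E)\in A^{8,4}(X)$, which form a \emph{Pontryagin structure}. The definitions are recalled in \S\ref{s:structures}.

The purpose of this paper is to give a simpler proof of the following results of \cite{Hau}, under their original hypotheses. The first plays the role of the projective bundle theorem.

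\begin{thm}\label{A}
Assume that $A$ has a weak hyperbolic orientation. Let $E\to X$ be a vector bundle of rank $2d$ or $2d+1$, and $\Uni$ the tautological subbundle on $\Gr(2,E)$. Then $1,\pi(\Uni),\dots,\pi(\Uni)^{d-1}$ is a basis of $A(\Gr(2,E))$ over $A(X)$.
\end{thm}

This is proved in \rref{th:bundle}. It leads to a splitting principle \rref{th:splitting}, and to Pontryagin classes $p_k(E)\in A^{8k,4k}(X)$ obeying the Whitney formula \rref{cor:Whitney}. The second result is the correspondence itself, see \rref{prop:weak_Pont} and \rref{th:orientation}.

\begin{thm}\label{B}
The forgetful maps from hyperbolic orientations of $A$ to weak hyperbolic orientations, and from these to Pontryagin structures, are bijective.
\end{thm}

The third, proved in \rref{th:BGL}, extends a theorem of Levine \cite[Theorem~4.1]{Lev}.

\begin{thm}\label{C}
Assume that $A$ is hyperbolically oriented, and let $n\in\{2r,2r+1\}$. Then $A(\BGL_n)$ is the ring of homogeneous power series $A(S)[[p_1,\dots,p_r]]_h$. The twisted cohomology $A(\BGL_n;\Uni^\vee)$ is zero for $n$ odd, and a free module of rank one for $n$ even.
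\end{thm}

Much of the theory of Chern classes comes from the fact that $\Pp(E\oplus F)\smallsetminus\Pp(F)$ is a vector bundle over $\Pp(E)$. For Grassmannians of $2$-planes this fails, because of the planes which meet $F$ in a line. Our observation is that $\eta$-periodic cohomology does not see these planes, see \rref{prop:key}:

\begin{proposition*}
If $E$ has even rank and $F$ is arbitrary, the restriction
\[
A\big(\Gr(2,E\oplus F)\smallsetminus\Gr(2,F)\big)\to A(\Gr(2,E))
\]
is bijective.
\end{proposition*}

When $E$ has rank two and $F$ has even rank, this amounts to the cohomological form of \cite[(3.2.9)]{Hau}. There it is reached by adding one line bundle at a time, through several twisted localisation sequences. We prove the general case by removing a single smooth stratum. The rest of the theory then shortens as follows.
\begin{itemize}
\item[---] Theorem~\ref{A} becomes one induction, the same for both parities.
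\item[---] The polynomial relation defining the classes $p_k(E)$ lifts uniquely to a class on $\Gr(2,E\oplus F)$ with supports in $\Gr(2,F)$. Multiplying two such lifts proves the Whitney formula and the multiplicativity of Thom classes, for all even ranks at once \rref{prop:product}. Multiplicativity is the hard part of Theorem~\ref{B}. In \cite[\S4.3, \S4.4]{Hau} these two properties are obtained by splitting off rank two summands and computing with pushforwards.
\item[---] Theorem~\ref{C} is deduced from Theorem~\ref{A} by computing the cohomology of one flag variety in two ways. This replaces the induction on Grassmannians in three parity cases and the commutative algebra of \cite[\S5.1, \S5.2]{Hau}.
\end{itemize}

Several ingredients are borrowed. We take from \cite{Hau} the definitions of the classes $p_k(E)$ (modelled on \cite{Gro}) and of the higher Thom classes, and in substance the short arguments in \rref{prop:weak_Pont}, \rref{p:dual}, \rref{th:splitting} and (\ref{prop:twisted}.ii). The behaviour of projective spaces after inverting $\eta$ was found by Ananyevskiy \cite{Ana2}. The results of \S\ref{s:proj} are, up to their formulation, in \cite{Ana2} and \cite{eta}; we include direct proofs. Multiplying classes with disjoint supports is the classical way to prove a Whitney formula (see e.g.\ \cite{CF}), and the model for Theorem~\ref{B} is Panin's work \cite{Pan} on Chern classes. Computing with flags and symmetric polynomials is also classical. Flags with steps of rank two appear in \cite{PW} and \cite{Ana1} for $\mathrm{Sp}$- and $\mathrm{SL}$-oriented theories; see also \cite{HMW} for Witt-sheaf cohomology.

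No result of \cite{Hau} or \cite{eta} is used in the proofs. We rely only on the general properties of representable cohomology recalled in \S\ref{s:notation}, the Milnor sequence, and the monomial basis of a polynomial ring over its symmetric polynomials. We do not revisit the construction of the universal spectrum $\mathrm{MH}$ in \cite[\S6]{Hau}, which is an application of these theorems.

\section{Notation and basic facts}\label{s:notation}

\begin{fact}
Schemes are smooth, separated and of finite type over $S$; they form the category $\Sm_S$. Working on each connected component, we assume that vector bundles have constant rank. Pullbacks of bundles and of cohomology classes are often left implicit. We write $1^n$ for the trivial bundle of rank $n$, and $V^\circ$ for the complement of the zero-section in $V$. We set $2E=E\oplus E$.

The scheme $\Gr(n,E)$ classifies the rank $n$ subbundles of $E$. It carries a tautological subbundle $\Uni$ and a quotient bundle $\Quo=E/\Uni$. We put $\Gr(n,s)=\Gr(n,1^s)$, and $\Pp(E)=\Gr(1,E)$, on which $\Uni=\Oc(-1)$.
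\end{fact}

\begin{fact}
Throughout, $A$ is a monoid in $\SH(S)$. For $Z$ closed in $X$, we denote by $A_Z(X)$ the bigraded $A$-cohomology of $X/(X\smallsetminus Z)$. These groups have localisation and Mayer--Vietoris sequences, satisfy excision, and are invariant under pullback to torsors under vector bundles. There are natural associative products
\[
A_Z(X)\times A_{Z'}(X)\to A_{Z\cap Z'}(X).
\]
For a vector bundle $V\to X$ we set $A(X;V)=A_X(V)$, the cohomology of the Thom space $\Th_X(V)$. (Unlike \cite{Hau}, we do not shift its grading.) A class in $A(X;V)$ is \emph{central} if it commutes with $A(X)$.

The vanishing of a cohomology group of a scheme over $X$ can be checked locally on $X$. So can the bijectivity of a map built from pullbacks and products with fixed classes. This follows from the Mayer--Vietoris sequence, by induction on the size of a finite open cover.
\end{fact}

\begin{fact}\label{p:eta}
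We always assume that $A$ is \emph{$\eta$-periodic}: its smash product with the cone of the projection $\eta\colon\Ab^2\smallsetminus\{0\}\to\Pp^1$ is zero. As $\eta$ is a map of spheres, the dual of this cone is a suspension of it. Hence
\[
\eta^*\colon A(X\times\Pp^1)\to A(X\times(\Ab^2\smallsetminus\{0\}))
\]
is bijective for every $X\in\Sm_S$.
\end{fact}

\begin{fact}\label{p:purity}
(See \cite[\S3, Theorem~2.23]{MV} and \cite[\S3.5]{Hoy}.) Let $Z\subset X$ be a closed immersion in $\Sm_S$ with normal bundle $N$, and $V\to X$ a vector bundle. Homotopy purity for $Z\subset V$ gives $A_Z(V)\simeq A(Z;N\oplus V)$, whence a long exact sequence
\[
\cdots\to A(Z;N\oplus V)\to A(X;V)\to A(X\smallsetminus Z;V)\to\cdots
\]
The purity isomorphism is natural in transverse squares, and is the identity for a zero-section. So if $Z$ is the zero-scheme of a section $z$ of a bundle $W$, transverse to the zero-section, then the composite
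\[
A(X;W\oplus V)\xrightarrow{(z,\id)^*}A_Z(V)\simeq A(Z;W\oplus V)
\]
is the restriction to $Z$.
\end{fact}

\begin{fact}\label{p:moves}
Up to isomorphism and regrading, the group $A(X;V)$ is unchanged when one:
\begin{enumerate}[(i)]
\item adds a trivial summand to $V$;
\item replaces $V$ with $V'\oplus V/V'$, for a subbundle $V'\subset V$;
\item replaces $V=V'\oplus L$ with $V'\oplus L^\vee$, for a line bundle $L$.
\end{enumerate}
Indeed (i) is suspension, and for (ii) one pulls back to the torsor of splittings. For (iii), the space $\Th_X(V'\oplus L)$ is the cofibre of $\Th_{L^\circ}(V')\to\Th_X(V')$, and $L^\circ\simeq(L^\vee)^\circ$ over $X$.
\end{fact}

\begin{fact}\label{p:star}
Let $E,F\to X$ be vector bundles. Identifying $2(E\oplus F)$ with $2E\times_X2F$, we obtain an associative product
\[
A(X;2E)\times A(X;2F)\to A(X;2(E\oplus F)),\qquad x*y=\pr_1^*(x)\pr_2^*(y).
\]
(It is written $\mathrm{sw}_{E,F}^*(x\cup y)$ in \cite{Hau}.) Let $\sigma=\Sigma^{4,2}1\in A^{4,2}(X;1\oplus1)$. The map $x\mapsto x*\sigma$ is a suspension, so it is bijective. The class $\sigma$ comes from the sphere spectrum and both of its degrees are even, so its pullbacks commute with all classes with supports. In particular the exchange isomorphism $1\oplus F\simeq F\oplus 1$ takes $\sigma*y$ to $y*\sigma$.
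\end{fact}

\section{Hyperbolic structures}\label{s:structures}

A family of classes indexed by vector bundles will be called \emph{natural} if it is compatible with pullbacks and with isomorphisms of bundles.

\subsection{Orientations}

\begin{definition}[{\cite[(2.2.2), (2.3.1)]{Hau}}]
A \emph{hyperbolic orientation} of $A$ is a natural family of central classes $\ho_E\in A^{4n,2n}(X;2E)$, for $E\to X$ of any rank $n$, such that
\[
\ho_1=\sigma\quad\text{and}\quad\ho_{E\oplus F}=\ho_E*\ho_F.
\]
A \emph{weak hyperbolic orientation} is a natural family of central classes $\wt_D\in A^{8,4}(X;2D)$, for $D\to X$ of rank two, such that $\wt_{1^2}=\sigma*\sigma$. A hyperbolic orientation induces a weak one, by $\wt_D=\ho_D$.
\end{definition}

\begin{para}\label{p:Thom}
Multiplication by $\ho_E$ is a bijection $A(X)\to A(X;2E)$, since locally on $X$ it is a suspension. The same holds for $\wt_D$.
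\end{para}

\subsection{Pontryagin structures}

\begin{para}\label{p:chart}
Let $E\to X$ be a vector bundle. We view $2E$ as an open subscheme of $\Gr(2,E\oplus1^2)$, called the \emph{chart}, by sending $(x,y)$ to the kernel of
\[
E\oplus1^2\to E,\qquad(e,a,b)\mapsto e+ax+by.
\]
The zero-section of the chart is the closed subscheme $X=\Gr(2,1^2)$. Excision and forgetting supports give a natural morphism of $A(X)$-bimodules
\[
\iota_E\colon A(X;2E)\simeq A_X(\Gr(2,E\oplus1^2))\to A(\Gr(2,E\oplus1^2)).
\]
The images in $\Quo$ of the two basis vectors of $1^2$ form a section $z$ of $2\Quo$, which vanishes exactly on $X$. Over the chart we have $\Quo=E$, and $z$ is the tautological section of $2E$.
\end{para}

\begin{definition}\label{def:Pont}
A \emph{Pontryagin structure} on $A$ is a natural family of central classes $\pi(D)\in A^{8,4}(X)$, for $D\to X$ of rank two, such that $\pi(\Quo)=\iota_{1^2}(\sigma*\sigma)$ in $A(\Gr(2,4))$.
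\end{definition}

This is \cite[(4.1.2)]{Hau}. The normalisation is stated there for $\Uni^\vee$, and the automorphism $U\mapsto U^\perp$ of $\Gr(2,4)$ carries it to ours.

\begin{para}\label{p:induced}
Given a weak hyperbolic orientation, let $\pi(D)\in A(X)$ be the pullback of $\wt_D$ along the zero-section. Any other section of $2D$ gives the same class, by homotopy invariance. Take $E=D$ in \rref{p:chart}. The class $z^*\wt_\Quo$ has supports in $X$ and restricts to $\wt_D$ on the chart. Therefore
\begin{equation}\label{eq:iota_t}
\iota_D(\wt_D)=\pi(\Quo)\in A(\Gr(2,D\oplus1^2)).
\end{equation}
The case $D=1^2$ shows that $\pi$ is a Pontryagin structure.
\end{para}

\section{Grassmannians of \texorpdfstring{$2$}{2}-planes}

No orientation is needed in \S\ref{s:proj} and \S\ref{s:complement}.

\subsection{Projective bundles}\label{s:proj}

\begin{lemma}\label{lemm:vanish}
Let $E\to X$ have even rank. Let $V$ be a vector bundle on $\Pp(E)$ which, locally on $X$, is isomorphic to $\Quo^{\oplus a}\oplus\Oc(1)^{\oplus b}\oplus1^c$ with $a+b$ odd. Then $A(\Pp(E);V)=0$.
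\end{lemma}
\begin{proof}
We may assume that $E=1^{2m}$ with $m\geq1$, and that $V=\Quo^{\oplus a}\oplus\Oc(1)^{\oplus b}$.

If $m=1$, then $\Quo\simeq\Oc(1)$. By \rref{p:moves} a summand $\Oc(1)^{\oplus2}$ of $V$ can be replaced with $\Oc(-1)\oplus\Quo$, then with $1^2$, and then removed. We are reduced to $V=\Oc(1)$, and so to $V=\Oc(-1)$. The projection $V^\circ\to\Pp(E)$ is now $\id_X\times\eta$, and \rref{p:eta} applies.

If $m>1$, we apply \rref{p:purity} to $Z=\Pp(1^{2m-2})\subset\Pp(E)$. The normal bundle is $N=\Oc(1)^{\oplus2}$, and $\Quo$ restricts to $\Quo\oplus1^2$. So $A(Z;N\oplus V)=0$ by induction. The complement of $Z$ is a vector bundle over $\Pp(1^2)$. On it, $\Oc(1)$ is the pullback of $\Oc(1)$, and $\Quo$ is an extension of the pullback of $\Quo$ by $1^{2m-2}$. So $A(\Pp(E)\smallsetminus Z;V)=0$ by \rref{p:moves} and the case $m=1$.
\end{proof}

\begin{corollary}\label{cor:odd}
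Let $X\in\Sm_S$.
\begin{enumerate}[(i)]
\item If $E\to X$ has odd rank, then $A(X)\to A(\Pp(E))$ is bijective.
\item If $L$ is a line bundle and $V$ a vector bundle on $X$, then $A(X;V)\to A(L^\circ;V)$ is a split injection of $A(X)$-bimodules.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) We may assume that $E=1^{2m+1}$. The hyperplane $\Pp(1^{2m})$ has normal bundle $\Oc(1)$ and complement $X\times\Ab^{2m}$. Apply \rref{p:purity} and \rref{lemm:vanish}.

(ii) Cover $\Pp(L\oplus1)$ by the two standard open subschemes $L$ and $L^\vee$, which meet in $L^\circ$. Put $V'=V\oplus1\oplus\Oc(1)$. By \rref{lemm:vanish} and Mayer--Vietoris, restriction gives an isomorphism
\[
A(L;V')\oplus A(L^\vee;V')\simeq A(L^\circ;V').
\]
Since $V'\simeq V\oplus1^2$ over $L$, multiplication by $\sigma$ identifies the inclusion of the first summand with the map of the statement.
\end{proof}

\subsection{The complement of a Grassmann subbundle}\label{s:complement}

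\begin{proposition}\label{prop:key}
Let $E,F\to X$ be vector bundles, with $E$ of even rank. Set $G=\Gr(2,E\oplus F)$ and $W=G\smallsetminus\Gr(2,F)$. Then the restriction $A(W)\to A(\Gr(2,E))$ is bijective. Thus there is a long exact sequence
\[
\cdots\to A_{\Gr(2,F)}(G)\to A(G)\to A(\Gr(2,E))\to\cdots
\]
\end{proposition}
\begin{proof}
The scheme $W$ is the locus where the projection $\varphi\colon\Uni\to E$ is nonzero. Let $Z\subset W$ be the closed subscheme defined by $\Lambda^2\varphi=0$. The planes in $W\smallsetminus Z$ are the graphs of linear maps from a plane of $E$ to $F$. So $W\smallsetminus Z$ is the vector bundle $\Hom(\Uni,F)$ over $\Gr(2,E)$, and it suffices to prove that $A_Z(W)=0$.

Over $Z$, the image $I\subset E$ and the kernel $K\subset F$ of $\varphi$ are line subbundles, and $\Uni/K$ is the graph of a linear map $I\to F/K$. This identifies $Z$ with the vector bundle $\Hom(I,F/K)$ over $\Pp(E)\times_X\Pp(F)$. In particular $Z$ is smooth over $X$. If $e,f$ are the ranks of $E,F$, its codimension is
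\[
2(e+f-2)-\big((e-1)+2(f-1)\big)=e-1.
\]
Consider the natural surjection $T_{G/X}|_Z=\Hom(\Uni,\Quo)\to\Hom(K,E/I)$. It kills $T_{Z/X}$, because a first order deformation of a plane within $Z$ contains a deformation of $K$ within $F$. Its target has rank $e-1$, and is therefore the normal bundle of $Z$. By purity and homotopy invariance,
\[
A_Z(W)\simeq A\big(\Pp(E)\times_X\Pp(F);K^\vee\otimes(E/I)\big).
\]
Locally on $\Pp(F)$ the line bundle $K$ is trivial, and the twist is the bundle $\Quo$ of $\Pp(E)$. So this group vanishes by \rref{lemm:vanish}, applied over $\Pp(F)$.
\end{proof}

\subsection{The Grassmann bundle theorem}

We first use \rref{prop:key} with $E$ of rank two. Then $\Gr(2,E)=X$ is a section of $G\to X$, so the long exact sequence breaks into split short exact sequences.

\begin{proposition}\label{prop:weak_Pont}
The construction \rref{p:induced} is a bijection from weak hyperbolic orientations to Pontryagin structures.
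\end{proposition}
\begin{proof}
For $D\to X$ of rank two, \rref{prop:key} gives the exact sequence
\[
0\to A(X;2D)\xrightarrow{\iota_D}A(\Gr(2,D\oplus1^2))\to A(\Gr(2,D))\to0.
\]
So \eqref{eq:iota_t} determines $\wt$ in terms of $\pi$.

Conversely, let $\pi$ be a Pontryagin structure. The class $\pi(\Quo)$ restricts to $\pi(1^2)$ on $\Gr(2,D)$. Taking $D=1^2$, the normalisation shows that $\pi(1^2)=0$. Hence for every $D$ the equation \eqref{eq:iota_t} has a unique solution $\wt_D$. As $\iota_D$ is a natural injection of bimodules, these classes are natural and central, and $\wt_{1^2}=\sigma*\sigma$. Restricting \eqref{eq:iota_t} to $\Gr(2,1^2)$, where $\Quo=D$, shows that $\wt$ induces $\pi$.
\end{proof}

\begin{para}\label{p:dual}
From now on, $A$ carries a weak hyperbolic orientation. We have just seen that $\pi(1^2)=0$. A rank two bundle $D$ becomes isomorphic to its dual over $(\det D)^\circ$, so $\pi(D)=\pi(D^\vee)$ by (\ref{cor:odd}.ii). On any Grassmann bundle of $2$-planes, we write
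\[
u=\pi(\Uni)=\pi(\Uni^\vee).
\]
\end{para}

\begin{theorem}\label{th:bundle}
Let $E,V\to X$ be vector bundles, with $E$ of rank $2d$ or $2d+1$. Then
\[
A(X;V)^{\oplus d}\to A(\Gr(2,E);V),\qquad(a_0,\dots,a_{d-1})\mapsto\sum_ia_iu^i
\]
is an isomorphism of $A(X)$-bimodules.
\end{theorem}
\begin{proof}
We use induction on $d$. If $d=0$, then $G=\Gr(2,E)$ is empty. Let $d\geq1$. Working locally on $X$ and desuspending, we may assume that $V=0$ and $E=1^2\oplus F$. Put $Z=\Gr(2,F)$. By \rref{prop:key} we have
\[
A(G)=A(X)\oplus A_Z(G).
\]
The projection $\Uni\to1^2$ is a transverse section $z$ of $2\Uni^\vee$, with zero-scheme $Z$. By induction and \rref{p:Thom}, the classes $u^i\wt_{\Uni^\vee}$ for $0\leq i\leq d-2$ restrict to an $A(X)$-basis of $A(Z;2\Uni^\vee)$. By \rref{p:purity}, the classes $z^*(u^i\wt_{\Uni^\vee})$ then form a basis of $A_Z(G)$. Their images in $A(G)$ are $u,\dots,u^{d-1}$.
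\end{proof}

\section{Pontryagin classes}

\subsection{The splitting principle}

\begin{theorem}\label{th:splitting}
For every vector bundle $E\to X$ there is a morphism $Y\to X$ in $\Sm_S$ with the following properties.
\begin{enumerate}[(i)]
\item For all $V\to X$, the map $A(X;V)\to A(Y;V)$ is a split injection of $A(X)$-bimodules.
\item Over $Y$ we have $E\simeq D_1\oplus\dots\oplus D_m\oplus1^c$, where $c\leq1$ and each $D_i$ has rank two and trivial determinant.
\end{enumerate}
\end{theorem}
\begin{proof}
Property (i) is stable under composition. It holds for $\Gr(2,E)\to X$ when $E$ has rank at least two \rref{th:bundle}, for torsors of splittings, and for $L^\circ\to X$ (\ref{cor:odd}.ii). Morphisms of the first two kinds split $E$ into bundles of rank two and at most one line bundle. Those of the third kind trivialise the determinants of the summands.
\end{proof}

\subsection{Classes with supports}

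\begin{definition}\label{def:p}
Let $E\to X$ have rank $2d$ or $2d+1$. By \rref{th:bundle} there is a unique polynomial
\[
f_E(t)=\sum_{k=0}^dp_k(E)(-t)^{d-k}\in A(X)[t],\qquad p_0(E)=1,
\]
such that $f_E(u)=0$ in $A(\Gr(2,E))$. Its coefficients $p_k(E)\in A^{8k,4k}(X)$ are the \emph{Pontryagin classes}. We set $p_k(E)=0$ for $k>d$, and $p(E)=\sum_kp_k(E)t^k$.
\end{definition}

\begin{para}\label{p:basic}
The Pontryagin classes are natural. They are central, since for $a\in A(X)$ the polynomial $af_E-f_Ea$ has degree less than $d$ and vanishes at $u$. If $D$ has rank two, then $f_D=\pi(D)-t$. If $E$ has even rank, then $f_{E\oplus1}=f_E$, by restriction along $\Gr(2,E)\subset\Gr(2,E\oplus1)$.
\end{para}

\begin{para}\label{p:theta}
Let $E,F\to X$ be vector bundles, with $E$ of even rank. The restriction from $\Gr(2,E\oplus F)$ to $\Gr(2,E)$ is surjective in cohomology by \rref{th:bundle}, and it kills $f_E(u)$. So by \rref{prop:key} the class $f_E(u)$ has a unique lift
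\[
\theta_{E,F}\in A_{\Gr(2,F)}(\Gr(2,E\oplus F)).
\]
By uniqueness, $\theta_{E,F}$ restricts to $\theta_{E,F'}$ for any subbundle $F'\subset F$. We define
\[
\ho_E\in A(X;2E)
\]
as the restriction of $\theta_{E,1^2}$ to the chart. In other words $\iota_E$ is injective, and $\iota_E(\ho_E)=f_E(u)$. This shows that the classes $\ho_E$ are natural and central.
\end{para}

\begin{proposition}\label{prop:product}
If $E,F\to X$ have even ranks, then
\[
f_{E\oplus F}=f_Ef_F\quad\text{and}\quad\ho_{E\oplus F}=\ho_E*\ho_F.
\]
\end{proposition}
\begin{proof}
On $\Gr(2,E\oplus F)$, the product $\theta_{E,F}\,\theta_{F,E}$ has supports in $\Gr(2,F)\cap\Gr(2,E)=\varnothing$. Thus $f_E(u)f_F(u)=0$, which gives the first formula.

On $\Gr(2,E\oplus F\oplus1^2)$, the product $\theta_{E,F\oplus1^2}\,\theta_{F,E\oplus1^2}$ has supports in
\[
\Gr(2,F\oplus1^2)\cap\Gr(2,E\oplus1^2)=\Gr(2,1^2),
\]
and lifts $f_E(u)f_F(u)=f_{E\oplus F}(u)$. Therefore
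\begin{equation}\label{eq:theta}
\theta_{E\oplus F,1^2}=\theta_{E,F\oplus1^2}\,\theta_{F,E\oplus1^2}.
\end{equation}
Restrict this equality to the chart $2E\times_X2F$. There the first factor has supports in $0\times_X2F$. By homotopy invariance it is the pullback along $\pr_1$ of its restriction to $2E\times_X0$. That restriction is $\ho_E$, because $\theta_{E,F\oplus1^2}$ restricts to $\theta_{E,1^2}$. In the same way the second factor becomes $\pr_2^*\ho_F$. So \eqref{eq:theta} restricts to the second formula.
\end{proof}

\begin{corollary}\label{cor:Whitney}
For every vector bundle $E$ and subbundle $E'\subset E$, we have
\[
p(E)=p(E')\,p(E/E')\quad\text{and}\quad p(E^\vee)=p(E).
\]
\end{corollary}
\begin{proof}
Let $D_1,\dots,D_m$ have rank two, and let $c\geq0$. By \rref{prop:product}, \rref{p:basic} and the equality $\pi(1^2)=0$, we have
\[
p(D_1\oplus\dots\oplus D_m\oplus1^c)=\prod_i(1+\pi(D_i)t).
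\]
After passing to the torsor of splittings and applying \rref{th:splitting} twice, we may assume that $E=E'\oplus E/E'$ with both summands of this form. The two formulas follow, the second in view of \rref{p:dual}.
\end{proof}

The Pontryagin classes of \cite[(4.3.1)]{Hau} are defined on $\Gr(2,E^\vee)$. They agree with ours by the second formula.

\subsection{Extension of weak orientations}

\begin{theorem}\label{th:orientation}
A weak hyperbolic orientation of $A$ has exactly one extension to a hyperbolic orientation.
\end{theorem}
\begin{proof}
Any extension takes the value $\wt_{D_1}*\dots*\wt_{D_m}*\sigma^{*c}$ on $D_1\oplus\dots\oplus D_m\oplus1^c$. So uniqueness follows from \rref{th:splitting}, with $V=2E$.

For existence, we start from the classes $\ho_E$ of \rref{p:theta}, for $E$ of even rank. If $D$ has rank two, the Whitney formula for $\Uni\subset D\oplus1^2$ gives
\[
\iota_D(\ho_D)=f_D(u)=\pi(D)-\pi(\Uni)=\pi(\Quo).
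\]
Hence $\ho_D=\wt_D$ by \eqref{eq:iota_t}. In particular $\ho_{1^2}=\sigma*\sigma$.

For $E$ of odd rank, define $\ho_E$ by the equation
\begin{equation}\label{eq:stable}
\ho_{E\oplus1}=\ho_E*\sigma.
\end{equation}
By \rref{p:star} these classes are well defined, natural and central, and $\ho_1=\sigma$. The equation \eqref{eq:stable} also holds for $E$ of even rank, since then $\ho_{E\oplus1}*\sigma=\ho_{E\oplus1^2}=\ho_E*\sigma*\sigma$ by \rref{prop:product}.

Finally let $E,F$ be arbitrary. Choose $a,b\in\{0,1\}$ so that $E\oplus1^a$ and $F\oplus1^b$ have even ranks. By \rref{prop:product} and \eqref{eq:stable},
\[
\ho_{E\oplus1^a\oplus F\oplus1^b}=\ho_E*\sigma^{*a}*\ho_F*\sigma^{*b}.
\]
Exchange the summands $1^a$ and $F$. By naturality, \eqref{eq:stable} and \rref{p:star}, the equality becomes
\[
\ho_{E\oplus F}*\sigma^{*(a+b)}=\ho_E*\ho_F*\sigma^{*(a+b)},
\]
and we cancel $\sigma^{*(a+b)}$.
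\end{proof}

\section{Cohomology of higher Grassmannians}

In this section $A$ is hyperbolically oriented. We fix $r\geq0$ and $n\in\{2r,2r+1\}$.

\subsection{Symmetric polynomials}

\begin{para}\label{p:Artin}
Grade $B=\Zz[u_1,\dots,u_r]$ by total degree. Let $P=\Zz[p_1,\dots,p_r]\subset B$, where $p_k$ is the $k$-th elementary symmetric polynomial. The monomials $u^\alpha=u_1^{\alpha_1}\cdots u_r^{\alpha_r}$ with $\alpha_i\leq r-i$ form a basis of $B$ over $P$ \cite[II.G]{Art}. Define $h_j\in P$ by $\sum_jh_jt^j=\prod_k(1-u_kt)^{-1}$. For $d\geq r$, let $J_d\subset P$ be the ideal generated by the $h_j$ with $j>d-r$.
\end{para}

\begin{lemma}\label{lemm:span}
The group $B/J_dB$ is spanned by the monomials $u^\alpha$ with $\alpha_i\leq d-i$. The ideals $J_d$ define the $(p_1,\dots,p_r)$-adic topology on $P$.
\end{lemma}
\begin{proof}
For $1\leq i\leq r$, compare the coefficients of $t^{d-i+1}$ in
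\[
\prod_{k\leq i}(1-u_kt)^{-1}=\prod_{k>i}(1-u_kt)\cdot\sum_jh_jt^j.
\]
On the right we get an element of $J_dB$. On the left we get a polynomial in $u_1,\dots,u_i$ which is monic of degree $d-i+1$ in $u_i$. Dividing by these polynomials for $i=r,\dots,1$ proves the first claim.

By \rref{p:Artin} the ring $P/J_d$ embeds in $B/J_dB$, so it vanishes in degrees above $rd$. On the other hand $J_d$ is generated in degrees above $d-r$. The second claim follows.
\end{proof}

\subsection{Flags}

\begin{para}\label{p:flags}
Let $s\geq n$, with $s\in\{2d,2d+1\}$. Let $Y$ be the scheme of flags of subbundles
\[
0=F_0\subset F_1\subset\dots\subset F_r\subset U\subset1^s,
\]
where $F_i$ has rank $2i$ and $U$ has rank $n$. Put $u_i=\pi(F_i/F_{i-1})\in A(Y)$. We describe $Y$ in two ways.
\begin{enumerate}[(i)]
\item Over $\Gr(n,s)$, it is the tower of the Grassmann bundles $\Gr(2,\Uni/F_{i-1})$. By \rref{th:bundle}, for every vector bundle $V$ on $\Gr(n,s)$, the group $A(Y;V)$ is the direct sum of copies $A(\Gr(n,s);V)\,u^\alpha$ of $A(\Gr(n,s);V)$, indexed by the $\alpha$ with $\alpha_i\leq r-i$.
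\item Forgetting $U$ maps $Y$ to the tower $Y'$ of the Grassmann bundles $\Gr(2,1^s/F_{i-1})$ over $S$. By \rref{th:bundle}, the $u^\alpha$ with $\alpha_i\leq d-i$ form a basis of $A(Y')$ over $A(S)$. If $n$ is even, then $Y=Y'$. If $n$ is odd, then $Y$ is the projective bundle $\Pp(1^s/F_r)$ over $Y'$.
\end{enumerate}
\end{para}

\begin{proposition}\label{prop:Gr}
Let $s\geq n$, with $s\in\{2d,2d+1\}$. If $n$ is even or $s$ is odd, then $p_k\mapsto p_k(\Uni)$ defines an isomorphism of $A(S)$-algebras
\[
\psi\colon A(S)\otimes P/J_d\xrightarrow{\sim}A(\Gr(n,s)).
\]
\end{proposition}
\begin{proof}
As $p(\Uni)p(\Quo)=1$, the element $h_j$ is sent to $(-1)^jp_j(\Quo)$. This vanishes for $j>d-r$, since $\Quo$ has rank at most $2(d-r)+1$. So $\psi$ is well defined.

Over $Y$ we have $p(\Uni)=\prod_i(1+u_it)$ by \rref{cor:Whitney}. Hence $\psi$ extends to a morphism
\[
\Psi\colon A(S)\otimes B/J_dB\to A(Y),\qquad u_i\mapsto u_i.
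\]
We have $A(Y)=A(Y')$, by (\ref{cor:odd}.i) when $n$ is odd. So by \rref{lemm:span} and (\ref{p:flags}.ii), the map $\Psi$ sends a generating family to a basis, and is therefore bijective. By \rref{p:Artin} and (\ref{p:flags}.i), it is the direct sum of $r!$ copies of $\psi$.
\end{proof}

\begin{para}
The \emph{Euler class} $e(V)\in A(X;V)$ of a vector bundle $V\to X$ is the pullback of $\ho_V$ along $(0,\id)\colon V\to2V$. It is natural and central.
\end{para}

\begin{proposition}\label{prop:twisted}
Let $s>n$.
\begin{enumerate}[(i)]
\item If $n$ is odd and $s$ is even, then $A(\Gr(n,s);\Uni^\vee)=0$.
\item If $n$ is even and $s$ is odd, then $e(\Uni^\vee)$ is a basis of $A(\Gr(n,s);\Uni^\vee)$ over $A(\Gr(n,s))$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) The scheme $Y$ is the projective bundle of a vector bundle of even rank over $Y'$. On $Y$, the bundle $\Uni^\vee$ is an extension of $F_r^\vee$ by $\Oc(1)$. So $A(Y;\Uni^\vee)=0$ by \rref{p:moves} and \rref{lemm:vanish}, and we conclude by (\ref{p:flags}.i).

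(ii) We may assume that $n\geq2$. Write $G=\Gr(n,s)$ and $V=\Uni^\vee$. The last coordinate is a transverse section $z$ of $V$, with zero-scheme $Z=\Gr(n,s-1)$. The map $U\mapsto U\cap1^{s-1}$ makes $G\smallsetminus Z$ a vector bundle over $\Gr(n-1,s-1)$. On it, $V$ is an extension of the pullback of $\Uni^\vee$ by $1$. So $A(G\smallsetminus Z;V)=0$ by (i) and \rref{p:moves}. Now consider
\[
A(G)\to A(Z)\xrightarrow{\cdot\,\ho_V}A(Z;2V)\to A(G;V).
\]
These maps are bijective by \rref{prop:Gr}, \rref{p:Thom} and \rref{p:purity} respectively. By \rref{p:purity} the composite sends $x$ to $(z,\id)^*(x\,\ho_V)$. Scaling $z$ to zero shows that this is $x\,e(V)$.
\end{proof}

\subsection{The classifying space}

\begin{para}\label{p:Milnor}
The space $\BGL_n$ is the colimit over $s$ of the $\Gr(n,s)$, and $A(\BGL_n;\Uni^\vee)$ is the cohomology of the colimit of the Thom spaces of $\Uni^\vee$. For a sequence of pointed motivic spaces $M_s$ with (homotopy) colimit $M$, we have the Milnor exact sequence
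\[
0\to{\lim_s}^1A^{a-1,b}(M_s)\to A^{a,b}(M)\to\lim_sA^{a,b}(M_s)\to0.
\]
Give $p_k$ the bidegree $(8k,4k)$. The ring $A(S)[[p_1,\dots,p_r]]_h$ is by definition the completion of $A(S)\otimes P$ at $(p_1,\dots,p_r)$, taken in each bidegree.
\end{para}

\begin{theorem}\label{th:BGL}
The Pontryagin classes of $\Uni$ induce an isomorphism of bigraded $A(S)$-algebras
\[
A(S)[[p_1,\dots,p_r]]_h\simeq A(\BGL_n).
\]
The module $A(\BGL_n;\Uni^\vee)$ is zero if $n$ is odd. If $n$ is even, it is free of rank one over $A(\BGL_n)$, on either side.
\end{theorem}
\begin{proof}
Let $s$ run through the odd integers larger than $n$. By \rref{prop:Gr} the rings $A(\Gr(n,s))$ form the system $A(S)\otimes P/J_d$. Its transition maps are surjective, so the $\lim^1$ term in \rref{p:Milnor} vanishes. Its limit is the ring of homogeneous power series, by \rref{lemm:span}.

If $n$ is even, multiplication by the central class $e(\Uni^\vee)$ identifies this system with the system $A(\Gr(n,s);\Uni^\vee)$, by (\ref{prop:twisted}.ii). If $n$ is odd, we let $s$ run through the even integers instead, and all terms $A(\Gr(n,s);\Uni^\vee)$ vanish by (\ref{prop:twisted}.i). In both cases we conclude by \rref{p:Milnor}.
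\end{proof}

\end{document}
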